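\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}
\newcommand{\okval}{\Delta^{\mathrm{val}}}
\newcommand{\nubdpp}{\nu_{\mathrm{BDPP}}}

\begin{document}

\title[Okounkov bodies of abundant divisors]{A short proof that valuative Okounkov bodies\\ classify abundant divisors numerically}
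\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Okounkov body, abundant divisor, numerical equivalence, Iitaka fibration}

\begin{abstract}
Choi, Park and Won proved that two abundant $\R$-divisors are numerically equivalent exactly when their valuative Okounkov bodies agree for all admissible flags. We give a short proof of this theorem. One direction follows from the fact that the whole line joining an abundant divisor to a numerically equivalent effective divisor is effective up to $\R$-linear equivalence. The other direction uses a pencil and only the first coordinate of the bodies. Neither the structure theorem for abundant divisors nor Fujita's approximation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. The construction of Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK} attaches a convex body in $\R^n$ to a big divisor and an admissible flag $Y_\bullet$ on $X$. These bodies depend only on the numerical class of the divisor \cite[Proposition 4.1]{LM}, and Jow \cite[Theorem A]{Jow} showed that together they determine it. For a divisor $D$ that need not be big, the same construction gives the \emph{valuative Okounkov body} $\okval_{Y_\bullet}(D)$ of \cite{CHPW}, which is no longer a numerical invariant.

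\medskip

Choi--Park--Won \cite{CPW1} found that the picture of the big case persists for \emph{abundant} divisors, that is, for pseudoeffective divisors with $\kappa(D)=\nubdpp(D)$. The purpose of this paper is to give a simpler proof of their theorem. We write $|D|_\R$ for the set of effective $\R$-divisors that are $\R$-linearly equivalent to $D$.

\begin{theoremalpha}[=Corollary \ref{cor:main}]\label{main1}
Let $D,D'$ be $\R$-divisors on $X$ such that $|D|_\R$ and $|D'|_\R$ are nonempty, and suppose that one of them is abundant. Then
$$
D\equiv D' \quad\Longleftrightarrow\quad \okval_{Y_\bullet}(D)=\okval_{Y_\bullet}(D')\ \text{ for all admissible flags $Y_\bullet$ on $X$.}
$$
\end{theoremalpha}

An abundant divisor has $\kappa(D)\geq 0$, and $\kappa(D)\geq 0$ implies $|D|_\R\neq\emptyset$. So this statement contains both \cite[Theorem A]{CPW1} and its sharper form \cite[Corollary 4.11]{CPW1}. The other two theorems of that paper, on base loci and on volumes, are not treated here.

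\medskip

In \cite{CPW1}, the implication $\Rightarrow$ rests on the structure theorem for abundant divisors \cite[Theorem 1.4]{CP}, on Lehmann's results about their numerical invariance and asymptotic valuations \cite[Section 6]{Leh}, and on Nakayama's descent of positive parts \cite[Corollary V.2.26]{Nak}. It also requires a comparison of Okounkov bodies on different birational models. We replace all of these by the next statement, which we prove starting from the definition of $\nubdpp$.

\begin{theoremalpha}[=Proposition \ref{prop:line}]\label{main2}
If $D$ is abundant, $D'\equiv D$ and $|D'|_\R\neq\emptyset$, then $|(1-t)D+tD'|_\R\neq\emptyset$ for every $t\in\R$.
\end{theoremalpha}

Along this line the Okounkov bodies form a bounded concave family, so they are constant. The underlying device, absorbing arbitrary multiples of a numerically trivial divisor into one ample divisor, comes from \cite[Proposition 4.1]{LM}. Its use on the base of the Iitaka fibration comes from \cite[Proposition 4.2]{CPW1}. What changes here is the descent to the base. We descend the difference of two effective divisors rather than their positive parts, and for this it is enough to blow up one ideal and apply Zariski's lemma.

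\medskip

For the implication $\Leftarrow$, the proof in \cite{CPW1} follows Jow's plan of recovering intersection numbers with curves from one-dimensional slices of the bodies. This needs a Fujita approximation of the bodies, control of their slices in the limit, and a separate proof that $D$ and $D'$ have the same Iitaka fibration. We show instead that $D'-D$ and $D-D'$ are both pseudoeffective. The argument uses only the range of the first coordinate, so it proves more.

\begin{theoremalpha}[=Proposition \ref{prop:orders}]\label{main3}
Suppose that $|D|_\R$ and $|D'|_\R$ are nonempty. If, for every prime divisor $\Gamma$ on $X$, the function $\ord_\Gamma$ has the same infimum and the same supremum on $|D|_\R$ as on $|D'|_\R$, then $D\equiv D'$.
\end{theoremalpha}

In particular, this reproves Jow's theorem. Local versions of that theorem are due to Ro\'e \cite{Roe} on surfaces, and to Choi--Park--Won \cite{CPW2} and Blum--Malara--Merz--Szpond \cite{BMMS} in higher dimension. Those results concern big divisors or limiting bodies, and we do not use them.

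\medskip

Section \ref{sec:prelim} fixes the definitions and states the standard facts that we rely on. Theorem \ref{main2} is proved in Section \ref{sec:line}, and Theorems \ref{main3} and \ref{main1} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The ground field is $\mathbb C$, and $X$ is a smooth projective variety of dimension $n\geq 1$. Divisors have real coefficients unless we say otherwise. A \emph{model} of $X$ is a birational morphism $\mu\colon W\to X$ with $W$ smooth and projective.

We use the following facts freely (see \cite{Laz}). Ampleness is a numerical property. A big divisor, and in particular an ample one, is $\R$-linearly equivalent to an effective divisor. The intersection number of a pseudoeffective divisor with $n-1$ nef divisors is nonnegative. Finally, if $D$ and $-D$ are both pseudoeffective, then $D\equiv 0$. Indeed, $D$ is then orthogonal to all products of $n-1$ ample classes, and the Hodge index theorem applies.

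\subsection{Iitaka fibration}\label{subsec:iitaka}
Let $D$ be a divisor of Iitaka dimension $k=\kappa(D)\geq 0$. Then there are a model $\mu\colon W\to X$ and a surjective morphism $\phi\colon W\to Z$ with connected fibers onto a smooth projective variety of dimension $k$ such that
\begin{equation}\label{eq:iitaka}
\mu^*D\sim_\R\phi^*H+G,\qquad \text{with $H$ ample on $Z$ and $G\geq 0$.}
\end{equation}
For $k=0$, take $W=X$, let $Z$ be a point, and regard $H=0$ as ample. For $k>0$, some linear system $|\lfloor mD\rfloor|$ maps $X$ onto a variety of dimension $k$ (see \cite[Section II.3]{Nak}). Resolve its base locus, take the Stein factorization, and resolve the target and then the source. The moving part of the system becomes the pullback of a big divisor on $Z$, and Kodaira's lemma gives \eqref{eq:iitaka}. No other property of the Iitaka fibration will be needed.

\subsection{Numerical Iitaka dimension}
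For a big divisor $D$, the positive product $\langle D^j\rangle$ is the least upper bound, in the order given by pseudoeffective cycle classes, of the classes $\mu_*(L_1\cdots L_j)$. Here $\mu\colon W\to X$ is a model and the $L_i$ are nef divisors on $W$ with $|\mu^*D-L_i|_\R\neq\emptyset$. For pseudoeffective $D$, one sets $\langle D^j\rangle:=\lim_{\eps\to0+}\langle (D+\eps A)^j\rangle$ with $A$ ample, and
$$
\nubdpp(D):=\max\{j\mid\langle D^j\rangle\neq0\}.
$$
See \cite{BDPP}, \cite[Section 2]{BFJ} and \cite[Section 2]{CP}. As in \cite{CPW1}, a pseudoeffective divisor is called \emph{abundant} when $\kappa(D)=\nubdpp(D)$. The definition of $\nubdpp$ enters only through the following lemma.

\begin{lemma}\label{lem:nef}
Let $D$ be pseudoeffective with $k=\nubdpp(D)<n$. Let $\mu\colon W\to X$ be a model, and let $L$ be a nef divisor on $W$ such that $c\mu^*D-L$ is pseudoeffective for some $c>0$. Then $L^{k+1}\cdot A^{n-k-1}=0$ for every nef divisor $A$ on $W$.
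\end{lemma}

\begin{proof}
Rescale $L$ so that $c=1$. Choose an ample divisor $A_0$ on $X$ so large that $\mu^*A_0-A$ is big. For $\eps>0$, the divisor $\mu^*(D+\eps A_0)-L$ is big as well. Hence
$$
0\leq L^{k+1}\cdot A^{n-k-1}\leq L^{k+1}\cdot(\mu^*A_0)^{n-k-1}\leq\langle(D+\eps A_0)^{k+1}\rangle\cdot A_0^{n-k-1},
$$
where the middle inequality is obtained by replacing the factors $A$ one at a time. The last term tends to $0$ with $\eps$.
\end{proof}

\subsection{Okounkov bodies}\label{subsec:ok}
An \emph{admissible flag} $Y_\bullet$ is a chain $X=Y_0\supseteq\cdots\supseteq Y_n=\{x\}$ of irreducible subvarieties, with $Y_i$ of codimension $i$ and smooth at $x$. For an effective divisor $E=E_0$, work near $x$ and put
$$
\nu_i:=\ord_{Y_i}E_{i-1},\qquad E_i:=(E_{i-1}-\nu_iY_i)|_{Y_i}.
$$
The vector $\nu_{Y_\bullet}(E):=(\nu_1,\ldots,\nu_n)\in\R^n_{\geq0}$ is additive and positively homogeneous in $E$. Thus $\nu_{Y_\bullet}(|D|_\R)$ is convex, and its closure is the \emph{valuative Okounkov body} $\okval_{Y_\bullet}(D)$.

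The only result on Okounkov bodies that we quote is their boundedness \cite[Subsection 1.2]{LM}: if $A$ is an ample $\Z$-divisor, then $\nu_{Y_\bullet}$ is bounded on the effective $\Q$-divisors that are $\Q$-linearly equivalent to $A$.

\begin{lemma}\label{lem:bounded}
For any divisor $D$, the set $\{\nu_{Y_\bullet}(R)\mid R\geq0,\ R\equiv D\}$ is bounded.
\end{lemma}

\begin{proof}
Fix an ample $\Z$-divisor $A$ with $A-D$ ample. Given $R$, increase its coefficients slightly to get a $\Q$-divisor $R_1\geq R$ with $A-R_1$ ample. Choose an effective $\Q$-divisor $R_2\sim_\Q A-R_1$. Then $0\leq\nu_{Y_\bullet}(R)\leq\nu_{Y_\bullet}(R_1+R_2)$ in each coordinate, and $R_1+R_2\sim_\Q A$.
\end{proof}

\section{Numerically trivial twists of abundant divisors}\label{sec:line}

This section proves Theorem \ref{main2}. Throughout, $D$ is an abundant divisor on $X$, we put $k=\kappa(D)=\nubdpp(D)$, and $\mu\colon W\to X$, $\phi\colon W\to Z$, $H$, $G$ are as in Subsection \ref{subsec:iitaka}. A divisor on $W$ is \emph{vertical} if none of its components dominates $Z$.

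\medskip

Abundance is used only in the first lemma. The lemma is close to Lehmann's description of the horizontal part of an abundant divisor \cite[Section 6]{Leh}. Its proof is a relative form of the familiar observation that numerically equivalent effective divisors without common components have a movable class (cf.\ \cite[Section III.1]{Nak}).

\begin{lemma}\label{lem:vertical}
If $E,E'$ are effective divisors on $X$ with $E\equiv E'\equiv D$, then $\mu^*(E'-E)$ is vertical.
\end{lemma}

\begin{proof}
If $k=n$, every divisor is vertical, so let $k<n$. Put $\Theta:=\mu^*(E+E')$. The numerically trivial divisors supported on $\Supp\Theta$ form a vector space containing $\mu^*(E'-E)$. This space is cut out by linear equations with integer coefficients, so it is spanned by $\Z$-divisors. It therefore suffices to show that every $\Z$-divisor $N$ in it is vertical.

Write $N=N_+-N_-$ with $N_\pm$ effective and without common components. Let $\pi\colon W'\to W$ be a model on which the ideal $\mc O_W(-N_+)+\mc O_W(-N_-)$ becomes invertible, say equal to $\mc O_{W'}(-F)$. Then
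$$
L_\pm:=\pi^*N_\pm-F
$$
are effective divisors with disjoint supports. No curve lies in both supports, and $L_+\equiv L_-$, so $L_+$ is nef. The ideal vanishes in codimension at least two, so $F$ is exceptional and $\pi_*L_+=N_+$.

Consider the nef divisor $L:=L_++\pi^*\phi^*H$, and choose $c>0$ with $N_+\leq c\Theta$. By \eqref{eq:iitaka},
$$
(2c+1)\pi^*\mu^*D-L\equiv(c\pi^*\Theta-L_+)+\pi^*G\geq0.
$$
Let $A$ be ample on $W$. Lemma \ref{lem:nef} gives $L^{k+1}\cdot(\pi^*A)^{n-k-1}=0$. All terms in the binomial expansion of this number are nonnegative, so all of them vanish. By the projection formula, the term linear in $L_+$ gives
$$
N_+\cdot(\phi^*H)^k\cdot A^{n-k-1}=0.
$$
Every component $\Gamma$ of $N_+$ contributes a nonnegative amount to the left side. If $\Gamma$ dominated $Z$, it would contribute a positive multiple of the $A$-degree of a general fiber of $\Gamma\to Z$. Hence $N_+$ is vertical, and by symmetry so is $N_-$.
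\end{proof}

The second lemma is a well-known form of Zariski's lemma (cf.\ \cite[Section III.5]{Nak}). We include a proof, by the connectedness argument of \cite[Lemma 3.39]{KM}.

\begin{lemma}\label{lem:descent}
Let $N$ be a vertical divisor on $W$ such that $N\cdot C=0$ for all curves $C$ contracted by $\phi$. Then $N=\phi^*B$ for a divisor $B$ on $Z$.
\end{lemma}

\begin{proof}
We claim that each irreducible component $S$ of $\phi(\Supp N)$ is a prime divisor, and that $N=t_S\phi^*S$ over a neighborhood of a general point of $S$, for some $t_S\in\R$.

Choose a prime divisor $P\supseteq S$ on $Z$. Among the components $\Gamma$ of $N$ with $\phi(\Gamma)=S$, let $\Gamma_0$ maximize the ratio $\ord_\Gamma N/\ord_\Gamma\phi^*P$, and call the maximum $t$. After replacing $N$ by $-N$ at the outset if necessary, we have $t>0$. Put $R:=t\phi^*P-N$, and let $s\in S$ be general. Every component of $N$ that meets the fiber $W_s$ has image $S$, so $R$ is effective near $W_s$. Also $W_s\not\subseteq\Supp R$, because $\Gamma_0$ maps onto $S$ and is not a component of $R$.

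If the connected fiber $W_s$ met $\Supp R$, some irreducible curve $C\subseteq W_s$ would meet $\Supp R$ without lying in it. This would give $R\cdot C>0$, whereas $R\cdot C=0$. Thus $N=t\phi^*P$ over a neighborhood of $s$. In particular $P\subseteq\phi(\Supp N)$, so $P=S$ and the claim holds.

Now put $B:=\sum_S t_SS$. The divisor $N-\phi^*B$ satisfies the hypotheses of the lemma, and the image of its support contains no divisor. By the claim, that image is empty.
\end{proof}

\begin{proposition}\label{prop:line}
Let $D$ be abundant, and let $D'\equiv D$ with $|D'|_\R\neq\emptyset$. Then $|(1-t)D+tD'|_\R\neq\emptyset$ for every $t\in\R$.
\end{proposition}

\begin{proof}
Pick $E\in|D|_\R$ and $E'\in|D'|_\R$. By Lemmas \ref{lem:vertical} and \ref{lem:descent}, we have $\mu^*(E'-E)=\phi^*B$ for a divisor $B$ on $Z$. Since $\phi$ is surjective and $\phi^*B\equiv0$, also $B\equiv0$. So $H+tB$ is ample for every $t$, and
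$$
\mu^*\big((1-t)D+tD'\big)\sim_\R\phi^*(H+tB)+G
$$
is $\R$-linearly equivalent to an effective divisor. Push this divisor forward to $X$.
\end{proof}

\section{Numerical equivalence and valuative Okounkov bodies}\label{sec:main}

We begin with the implication $\Rightarrow$ of Theorem \ref{main1}.

\begin{proposition}\label{prop:same}
Let $D$ be abundant, and let $D'\equiv D$ with $|D'|_\R\neq\emptyset$. Then $\okval_{Y_\bullet}(D)=\okval_{Y_\bullet}(D')$ for all admissible flags $Y_\bullet$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:line}, we can choose $R_t\in|(1-t)D+tD'|_\R$ for each $t\in\R$. Let $E\in|D|_\R$. For $t\geq1$, we have
$$
E_t:=\Big(1-\frac1t\Big)E+\frac1tR_t\in|D'|_\R.
$$
The vectors $\nu_{Y_\bullet}(R_t)$ are bounded by Lemma \ref{lem:bounded}, so $\nu_{Y_\bullet}(E_t)\to\nu_{Y_\bullet}(E)$ as $t\to\infty$. Hence $\okval_{Y_\bullet}(D)\subseteq\okval_{Y_\bullet}(D')$. For the opposite inclusion, take $E'\in|D'|_\R$ and argue in the same way with $(1-\frac1t)E'+\frac1tR_{1-t}\in|D|_\R$.
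\end{proof}

We turn to the converse, in which abundance plays no role. For a divisor $D$ with $|D|_\R\neq\emptyset$ and a prime divisor $\Gamma$ on $X$, set
$$
a_\Gamma(D):=\inf_{E\in|D|_\R}\ord_\Gamma E,\qquad b_\Gamma(D):=\sup_{E\in|D|_\R}\ord_\Gamma E.
$$
Since the pseudoeffective cone is closed, $D-t\Gamma$ is pseudoeffective whenever $t\leq b_\Gamma(D)$. We need two elementary lemmas about polar divisors of rational functions.

\begin{lemma}\label{lem:polar}
Let $D\neq0$ be an effective divisor with $a_\Gamma(D)=0$ for all $\Gamma$, and let $0<\eps<1$. Then there are an integer $m>0$ and a nonconstant rational function on $X$ whose polar divisor $F$ satisfies
$$
(1-\eps)D\leq\tfrac1mF\leq D.
$$
\end{lemma}

\begin{proof}
Write $D=\sum_i d_i\Gamma_i$ with $d_i>0$. For each $i$, choose $E_i\in|D|_\R$ with $\ord_{\Gamma_i}E_i<\eps d_i$. Replacing $E_i$ by $(1-\delta)E_i+\delta D$ for a small $\delta>0$, we may assume that $\Supp D\subseteq\Supp E_i$.

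Write $E_i=D+\sum_j r_j\divi(g_j)$ with $r_j\in\R$. The vectors $(r'_j)$ for which $\sum_j r'_j\divi(g_j)$ is supported on $\Supp E_i$ form a linear subspace defined over $\Q$, and it contains $(r_j)$. Moving $(r_j)$ to a nearby rational point of this subspace keeps $E_i$ effective and preserves $\ord_{\Gamma_i}E_i<\eps d_i$. After clearing denominators, we thus have $E_i=D+\frac1m\divi(f_i)$ for rational functions $f_i$ and a common integer $m>0$.

Let $f$ be a general $\mathbb C$-linear combination of the $f_i$, with polar divisor $F$. The poles of each $f_i$ are bounded by $mD$, so $F\leq mD$. By generality, $\ord_{\Gamma_i}f\leq\ord_{\Gamma_i}f_i<-(1-\eps)md_i$ for every $i$. Hence $F\geq(1-\eps)mD$, and in particular $f$ is nonconstant.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $F$ be the polar divisor of a nonconstant rational function $f$ on $X$. Then there are a prime divisor $\Gamma$ and an integer $q>0$ such that $F\equiv q\Gamma$ and $b_\Gamma(F)\geq q$.
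\end{lemma}

\begin{proof}
Take a model $\mu\colon W\to X$ on which $f$ becomes a morphism to $\P^1$, with Stein factorization $W\xrightarrow{g}C\xrightarrow{h}\P^1$. Put $Q:=h^*(\infty)$ and $q:=\deg Q$, so that $F=\mu_*g^*Q$. For a general point $p$ of the smooth curve $C$, the fiber $g^*p$ is smooth, connected and not $\mu$-exceptional. So $\Gamma:=\mu_*g^*p$ is a prime divisor.

The divisors $Q$ and $qp$ are algebraically equivalent, hence so are $F$ and $q\Gamma$. For $0\leq t<q$, the divisor $Q-tp$ is ample, so $|Q-tp|_\R\neq\emptyset$. Applying $\mu_*g^*$ gives $|F-t\Gamma|_\R\neq\emptyset$, and therefore $b_\Gamma(F)\geq t$.
\end{proof}

The next proof starts by removing the fixed part, as in \cite[Lemma 4.8 and Proposition 4.9]{CPW1}. After that, the two lemmas take the place of the analysis of slices.

\begin{proposition}\label{prop:orders}
Let $D,D'$ be divisors with $|D|_\R$ and $|D'|_\R$ nonempty. If $a_\Gamma(D)=a_\Gamma(D')$ and $b_\Gamma(D)=b_\Gamma(D')$ for all prime divisors $\Gamma$ on $X$, then $D\equiv D'$.
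\end{proposition}

\begin{proof}
Every member of $|D|_\R$ and of $|D'|_\R$ contains $\sum_\Gamma a_\Gamma(D)\Gamma$, which is therefore a finite sum. Subtracting it from $D$ and $D'$ preserves the hypotheses, so we may assume that all the $a_\Gamma$ vanish. By symmetry, it is enough to prove that $D'-D$ is pseudoeffective. We may take $D$ effective, and the case $D=0$ is clear.

Given $0<\eps<1$, choose $m$ and $F$ by Lemma \ref{lem:polar}, and then $\Gamma$ and $q$ by Lemma \ref{lem:pencil}. Since $D\geq\frac1mF$, we have
$$
b_\Gamma(D')=b_\Gamma(D)\geq\tfrac1m b_\Gamma(F)\geq\tfrac qm.
$$
Thus $D'-\frac1mF\equiv D'-\frac qm\Gamma$ is pseudoeffective. As $\frac1mF\geq(1-\eps)D$, the divisor $D'-(1-\eps)D$ is pseudoeffective too. Now let $\eps\to0$.
\end{proof}

Theorem \ref{main1} follows by combining the two propositions.

\begin{corollary}\label{cor:main}
Let $D,D'$ be divisors with $|D|_\R$ and $|D'|_\R$ nonempty. If $\okval_{Y_\bullet}(D)=\okval_{Y_\bullet}(D')$ for all admissible flags $Y_\bullet$ on $X$, then $D\equiv D'$. The converse holds when $D$ or $D'$ is abundant.
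\end{corollary}

\begin{proof}
Every prime divisor $\Gamma$ is the member $Y_1$ of an admissible flag: at a smooth point of $\Gamma$, extend a local equation of $\Gamma$ to a regular system of parameters. For such a flag, $a_\Gamma(D)$ and $b_\Gamma(D)$ are the infimum and the supremum of the first coordinate on $\okval_{Y_\bullet}(D)$, and likewise for $D'$. The first assertion thus follows from Proposition \ref{prop:orders}. The second is Proposition \ref{prop:same}.
\end{proof}

\end{document}
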